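\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{coro}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{eje}[teor]{Example}
\newtheorem{nota}[teor]{Remark}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\OO{\mathcal O}
\def\d{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Summability in a germ for singular PDEs]{Summability in an analytic germ for singular first order partial differential equations: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a germ $P$ of analytic function, we determine all singular holomorphic vector fields $X\neq0$ for which every system $X(y)=F(x,y)$, with $F(0,0)=0$ and $\d_yF(0,0)$ invertible, has a $P$--$1$--summable formal solution. They are the fields $hPZ$, where $h$ is a unit, $Z(P)=P$, and the origin is Lyapunov stable for the real flow of $-Z$. This extends a theorem of Carrillo from monomials and diagonal fields with positive weights to arbitrary germs and fields, and provides its converse.
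\end{abstract}

\maketitle

\section{Introduction}

Formal solutions of analytic differential equations usually diverge at a singular point, and summability is the standard way to attach true solutions to them. In several variables one must first find the function in which the series is to be summed. For doubly singular ordinary differential equations this function is a monomial, as shown by Canalis-Durand, Mozo-Fern\'andez and Sch\"afke \cite{CDMS}. Following the two-dimensional study in \cite{CM}, Carrillo \cite[Thm. 6.1]{C} proved the $x^\alpha\varepsilon^{\alpha'}$--$1$--summability of the formal solution of
\begin{equation}\label{monomial}
x^{\alpha}\varepsilon^{\alpha'}\left(\mu_1x_1\frac{\d y}{\d x_1}+\cdots+\mu_nx_n\frac{\d y}{\d x_n}\right)=G(x,\varepsilon,y).
\end{equation}
Here $\alpha,\alpha'$ have positive integer entries, $G$ vanishes at the origin, $\d_yG$ is invertible there, and the weights $\mu_j$ are positive real numbers up to a common factor.

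Summability with respect to an arbitrary germ $P\in\C\{x_1,\dots,x_d\}\setminus\{0\}$, $P(0)=0$, was introduced in \cite{MS}, and its Tauberian theory was developed in \cite{CMS}. The natural equations on which to test it are
\begin{equation}\label{main}
X(y)=F(x,y),\qquad x\in(\C^d,0),\quad y\in\C^N,
\end{equation}
where $X$ is a holomorphic vector field with $X(0)=0$. We call $F$ \textit{admissible} if it is holomorphic, $F(0,0)=0$, and $\d_yF(0,0)$ is invertible. Formal solutions are always understood to have zero constant term. Carrillo and Hurtado \cite{CH} proved that if $X=PL$ and $P$ divides $L(P)$, then the formal solution is $P$--$1$--Gevrey. Carrillo and Lastra \cite{CL} obtained Gevrey estimates for equations of higher order, and pointed out that $P$--summability remained to be understood. We know of no summability theorem for (\ref{main}) with a general germ $P$.

Our main result, Theorem \ref{Main}, identifies the pairs $(X,P)$ for which such a theorem is true. For $X\neq0$, equation (\ref{main}) has a $P$--$1$--summable formal solution for every admissible $F$ if and only if
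$$X=hPZ,\qquad h(0)\neq0,\qquad Z(P)=P,$$
with $h$ and $Z$ holomorphic, and the origin is a Lyapunov stable equilibrium of $\dot x=-Z(x)$ in real time. The singular directions are then among the arguments of the eigenvalues of $\d_yF(0,0)/h(0)$. No assumption is made on the singularities of $P$, and $Z$ need not be diagonal or linearizable. Corollary \ref{levels} gives the corresponding classification for every level $k>0$.

The result is new already for (\ref{monomial}). By Corollary \ref{weights}, the exact condition on $\mu\in\C^n\setminus\{0\}$ is
\begin{equation}\label{halfplane}
\langle\mu,\alpha\rangle:=\sum_{j=1}^n\mu_j\alpha_j\neq0,\qquad \re\frac{\mu_j}{\langle\mu,\alpha\rangle}\geq0,\quad j=1,\dots,n.
\end{equation}
Thus the open ray allowed in \cite{C} is replaced by a closed half-plane. When (\ref{halfplane}) fails, some scalar linear equation has a formal solution which is summable in no direction. The theorem also applies to every quasi-homogeneous polynomial, and it produces families in which summability is governed by Bruno's arithmetic condition. Note that summability means here summability in all but finitely many directions. For the Fuchsian singular perturbations of \cite{BK,YY} one has $X(P)=0$, and summability on an arc of directions can still hold. We do not classify that weaker property.

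Several ideas in the proofs come from earlier work. To prove sufficiency we replace $P$ by a new independent variable, as in \cite{CL}, and we apply the Ramis--Sibuya theorem to solutions on large sectors, as in \cite{CDMS}. These solutions are built on each characteristic separately, so no Borel transform adapted to $P$ is needed. The link between summability and analytic continuation of the data goes back to \cite{LMS}; see \cite{Hibino,Nikolaev} for first order equations. Our proof of necessity applies this principle to all right-hand sides at once, by means of Baire's theorem. Sign conditions on exponents similar to (\ref{halfplane}), and the effect of small divisors on Gevrey asymptotics, are familiar from the normalization of resonant vector fields \cite{Bittmann,BS}.

The paper is organized in the following way. Sections \ref{one} and \ref{germ} collect what we need on summability in one variable and in a germ, together with a test for non-summability and a Tauberian statement. Section \ref{Gevrey} proves a converse to the Gevrey theorem of \cite{CH}. Section \ref{stability} derives stability from summability. The main theorem, its corollaries and the examples are in Section \ref{PDE}.

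\section{Summability in one variable}\label{one}

We write $\N=\{0,1,\dots\}$, $\N^+=\N\setminus\{0\}$, and we denote by $D_r\subset\C$ and $B_r\subset\C^d$ the open disc and the open Euclidean ball of radius $r$ about the origin. The Banach algebra of bounded holomorphic functions on $U$ is $\OO_b(U)$, and $\|\cdot\|_r$ is the supremum norm on $B_r$. The letters $C,K$ stand for positive constants that may change from one formula to the next.

Let $E$ be a complex Banach space. A series $\hat f=\sum a_nt^n\in E[[t]]$ is \textit{$s$--Gevrey} if $\|a_n\|\leq CK^nn!^s$. For $f$ holomorphic on a sector, $f\sim_s\hat f$ means that on each proper subsector
$$\Big\|f(t)-\sum_{j<n}a_jt^j\Big\|\leq CK^nn!^s|t|^n,\qquad n\in\N.$$
The series is \textit{$k$--summable in the direction $\theta$} if $f\sim_{1/k}\hat f$ for some $f$ on a sector bisected by $\theta$ of opening larger than $\pi/k$. It is \textit{$k$--summable} if this fails only for finitely many $\theta$ modulo $2\pi$, called \textit{singular}. We use three classical facts, see \cite{Balser}.

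\begin{enumerate}
\item \textit{Borel's criterion.} The series $\hat f$ is $k$--summable in the direction $\theta$ if and only if $\sum a_n\zeta^n/\Gamma(1+n/k)$ converges near $0$ and extends holomorphically, with a bound $Ce^{K|\zeta|^k}$, to an unbounded sector bisected by $\theta$.
\item \textit{The Ramis--Sibuya theorem.} Let finitely many open sectors $S_j$ cover a punctured disc, and let $f_j:S_j\to E$ be holomorphic and bounded. If $\|f_i(t)-f_j(t)\|\leq Ce^{-1/(K|t|)}$ on $S_i\cap S_j$, there is $\hat f\in E[[t]]$ with $f_j\sim_1\hat f$ on $S_j$ for all $j$.
\item \textit{Ramis' Tauberian theorem.} A $k$--summable series which is $s$--Gevrey for some $s<1/k$ is convergent.
\end{enumerate}

We also use \textit{Bernstein's inequality}: a polynomial of degree at most $n$ which is bounded by $1$ on a complex ball of radius $\epsilon$ is bounded by $(R/\epsilon)^n$ on the concentric ball of radius $R\geq\epsilon$.

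The next lemma will be our way to detect singular directions. It says that a pole in the Borel plane obstructs summability even if its position depends on the variable of summation.

\begin{lema}\label{pole}
Let $m\in\N^+$, $\sigma_0>0$, and let $\varphi(\sigma,u)$ be holomorphic near $[0,\sigma_0]\times\{0\}$. Assume that $\varphi(\cdot,0)$ has no zeros on $[0,\sigma_0)$ and has a simple zero at $\sigma_0$. If $g=1/\varphi$, then
$$\hat f(u)=\sum_{n=0}^\infty u^{mn}\,\d_\sigma^ng(0,u)\in\C[[u]]$$
is not $m$--summable in the direction $0$.
\end{lema}

\begin{proof}
Suppose that $\hat f=\sum a_iu^i$ is $m$--summable in this direction. By Borel's criterion, $\mathcal G(\sigma)=\sum a_i\sigma^{i/m}/\Gamma(1+i/m)$ extends to a sector $S=\{|\arg\sigma|<\delta\}$, $\delta<\pi/2$. Take a convex neighborhood $U$ of $[0,\sigma_0]$ in which, for small $u$, the function $\varphi(\cdot,u)$ has a single zero $\zeta(u)$, which is simple. Choose $\sigma_\pm=\sigma_1\pm i\epsilon\in U\cap S$ with $\sigma_1>\sigma_0$ and $\epsilon>0$. For small $t>0$ put
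$$f_\pm(t)=\int_0^{\sigma_\pm}e^{-\sigma/t}g(\sigma,t^{1/m})\,d\sigma,$$
where the paths are segments. We claim that
\begin{equation}\label{truncated}
f_\pm(t)=\int_0^{\sigma_\pm}e^{-\sigma/t}\mathcal G(\sigma)\,d\sigma+O(e^{-\sigma_1/t}),\qquad t\to0^+.
\end{equation}

On a thin convex neighborhood $U_\pm$ of $[0,\sigma_\pm]$ we have $g=\sum_jg_j(\sigma)u^j$ with $|g_j|\leq CK^j$. Let $I^0$ be the identity and, for $a>0$, let
$$I^a\phi(\sigma)=\frac{\sigma^a}{\Gamma(a)}\int_0^1(1-\tau)^{a-1}\phi(\tau\sigma)\,d\tau.$$
The series $\sum_jI^{j/m}g_j$ is majorized on $U_\pm\cap S$ by $C\sum_jK^j|\sigma|^{j/m}/\Gamma(1+j/m)$, which is at most $C'e^{K'|\sigma|}$. Since $I^a(\sigma^n/n!)=\sigma^{n+a}/\Gamma(1+n+a)$, its sum equals $\mathcal G$ near the origin, and hence on $U_\pm\cap S$.

Now restrict each $g_j$ to $[0,\sigma_\pm]$ and extend it by zero to the whole ray through $\sigma_\pm$. The same series defines a function $\mathcal G_\pm$ on this ray, which has the same bound and equals $\mathcal G$ on $[0,\sigma_\pm]$. The Laplace transform turns $I^a$ into multiplication by $t^a$, so the integral of $e^{-\sigma/t}\mathcal G_\pm$ over the ray is $f_\pm(t)$. The part of the ray beyond $\sigma_\pm$ contributes $O(e^{-\sigma_1/t})$, and (\ref{truncated}) follows.

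Cauchy's theorem for $\mathcal G$ on the triangle with vertices $0,\sigma_-,\sigma_+$ now gives $f_--f_+=O(e^{-\sigma_1/t})$. But the residue theorem for $g$ on the same triangle gives
$$f_-(t)-f_+(t)=\frac{2\pi i\,e^{-\zeta(u)/t}}{\d_\sigma\varphi(\zeta(u),u)}+O(e^{-\sigma_1/t}),\qquad u=t^{1/m}.$$
These estimates are incompatible, because $\zeta(u)\to\sigma_0<\sigma_1$.
\end{proof}

\section{Summability in an analytic germ}\label{germ}

From now on $P\in\C\{x\}\setminus\{0\}$ satisfies $P(0)=0$, and $V=\{P=0\}$. The order of $\hat f\in\C[[x]]$ at the origin is $o(\hat f)$, and $m_0=o(P)$. We recall the notions introduced in \cite{MS}. For vectors they are applied to each component, and for monomials they are those of \cite{CDMS,C}.

\begin{defi}
A series $\hat f\in\C[[x]]$ is \textit{$P$--$s$--Gevrey} if there are $r>0$ and $F_n\in\OO_b(B_r)$ with $F_n\equiv\hat f$ modulo $P^n$ and $\|F_n\|_r\leq CK^nn!^s$ for all $n\in\N$. It is \textit{$P$--$k$--summable in the direction $\theta$} if this holds with $s=1/k$ and, for some $r,\delta>0$, there is a holomorphic function $f$ such that
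$$|f-F_n|\leq CK^nn!^{1/k}|P|^n\quad\text{on }\Big\{x\in B_r\setminus V:\ |\arg P(x)-\theta|<\frac{\pi}{2k}+\delta\Big\}$$
for all $n$. It is \textit{$P$--$k$--summable} if there are only finitely many exceptional directions modulo $2\pi$.
\end{defi}

In particular, if $\hat Y\in\OO_b(B_\rho)[[t]]$ is $k$--summable in the direction $\theta$ with sum $Y$, then $\hat Y(x,P(x))$ is $P$--$k$--summable in that direction, with sum $Y(x,P(x))$.

After a linear change of coordinates we may assume that $x_d^{m_0}$ occurs in $P$. Repeated Weierstrass division then writes each $\hat f$ uniquely as $\sum_jT_j(\hat f)P^j$, where $T_j(\hat f)$ has degree less than $m_0$ in $x_d$. The initial forms of the non-zero terms of this sum have different degrees in $x_d$ and cannot cancel. Therefore
\begin{equation}\label{order}
o(T_j(\hat f))+jm_0\geq o(\hat f).
\end{equation}
We put $\hat T\hat f=\sum_jT_j(\hat f)t^j$. This is the operator of \cite{MS} for a monomial order in which $x_d$ has the smallest weight. We quote the following characterization from \cite[Sec. 7]{MS}, see also \cite[Sec. 4]{CMS}.

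\begin{teor}[Mozo-Fern\'andez, Sch\"afke]\label{MSthm}
A series $\hat f$ is $P$--$s$--Gevrey (resp. $P$--$k$--summable in the direction $\theta$) if and only if, for some $\rho>0$, the series $\hat T\hat f$ belongs to $\OO_b(B_\rho)[[t]]$ and is $s$--Gevrey (resp. $k$--summable in the direction $\theta$).
\end{teor}

The radius $\rho$ may depend on $\theta$. We will use this theorem along curves, some of which meet $V$ away from the origin. The next two lemmas make this possible.

\begin{lema}\label{transfer}
For each small $\rho>0$ there is a neighborhood $U_\rho\subset B_\rho$ of the origin with the following property. If $f_j,g_j$ are holomorphic on $B_\rho$ and $\sum f_jP^j=\sum g_jP^j$ in $\C[[x]]$, then the same equality holds between formal series at every point of $V\cap U_\rho$.
\end{lema}

\begin{proof}
Let $U_\rho=U'\times D_\epsilon$ be a polydisc, relatively compact in $B_\rho$, on which $P$ is a unit times a Weierstrass polynomial $w$ whose roots over $U'$ lie in $D_{\epsilon/2}$. Given $J$, the function $\sum_{j<J}(f_j-g_j)P^j$ can be divided with remainder by $w^J$ on all of $U_\rho$. The remainder vanishes by uniqueness of formal division at the origin. So this function is divisible by $P^J$ on $U_\rho$, for every $J$.
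\end{proof}

\begin{lema}\label{curves}
Let $\hat Y=\sum Y_jt^j\in\OO_b(B_\rho)[[t]]$ be $k$--summable in the direction $\theta$. Let $\gamma:(\C,0)\to B_\rho$ be holomorphic, $p_0\in\C^*$ and $m\in\N^+$. Then $\hat Y(\gamma(u),p_0u^m)$ is $km$--summable in each direction $\phi$ with $m\phi+\arg p_0\equiv\theta$ modulo $2\pi$.
\end{lema}

\begin{proof}
The functions $F_n(u)=\sum_{j<n}Y_j(\gamma(u))p_0^ju^{mj}$ are bounded by $CK^nn!^{1/k}$ on a fixed disc, and they agree with the given series modulo $u^{mn}$. In particular, that series is $1/km$--Gevrey. If $Y$ is the sum of $\hat Y$, then
$$|Y(\gamma(u),p_0u^m)-F_n(u)|\leq CK^nn!^{1/k}|u|^{mn}$$
on a sector bisected by $\phi$ of opening larger than $\pi/km$. By Cauchy's inequalities we may replace $F_n$ here by its Taylor polynomial of degree less than $mn$. This is the required estimate at the orders $mn$, and the Gevrey bounds on the coefficients give it at the intermediate orders.
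\end{proof}

As a first consequence we obtain a Tauberian property.

\begin{prop}\label{Tauber}
Let $\hat f=\sum_ng_n$ be $P$--$k$--summable, where $g_n\in\OO_b(B_r)$, $\|g_n\|_r\leq CK^nn!$, and $o(g_n)\geq\omega n$ for some $\omega>km_0$. Then $\hat f$ converges.
\end{prop}

\begin{proof}
Let $v\in\C^d$ be a vector at which the initial form of $P$ does not vanish. The line $\C v$ has a regular local parametrization $\gamma$ with $\gamma(0)=0$ and $P(\gamma(u))=u^{m_0}$. By Theorem \ref{MSthm} and Lemma \ref{curves}, $\hat f\circ\gamma$ is $km_0$--summable. Only the $g_n$ with $n\leq i/\omega$ contribute to its coefficient of $u^i$, so it is also $1/\omega$--Gevrey. Hence it converges, by Ramis' theorem.

Let $f_i$ be the homogeneous component of $\hat f$ of degree $i$. We have shown that the closed sets $\{v: |f_i(v)|\leq q^{i+1}\text{ for all }i\}$, $q\in\N^+$, cover a non-empty open set. By Baire's theorem one of them contains a ball, and Bernstein's inequality gives $\|f_i\|_1\leq CK^i$.
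\end{proof}

\section{Gevrey properties of the formal resolvent}\label{Gevrey}

In this section we show that the hypothesis of \cite{CH} is forced by the Gevrey character of the solutions of the simplest linear equations. A vector field is called \textit{nilpotent} if it vanishes at the origin and its linear part is nilpotent, possibly zero.

\begin{lema}\label{nilpotent}
The following statements hold.
\begin{enumerate}
\item Let $L$ be nilpotent and let $h\in\C\{x\}$ vanish at the origin. If $c_0\in\C\{x\}$ and $c_{n+1}=L(c_n)+nhc_n$, then $o(c_n)\geq n/(2d)$.
\item If $X$ is nilpotent, then (\ref{main}) has a unique formal solution for each admissible $F$. If $X(0)=0$ and $X$ is not nilpotent, there is an admissible $F=\lambda y+b(x)$, with $N=1$, for which it has none.
\end{enumerate}
\end{lema}

\begin{proof}
(1) Choose linear coordinates in which the linear part of $L(x_i)$ involves only $x_{i+1},\dots,x_d$, and give $x_i$ the weight $1+(i-1)/d$. Both $L$ and multiplication by $h$ raise the weighted order by at least $1/d$. The weighted order is at most twice the usual one.

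(2) Let $X_1$ be the linear part of $X$ and $A=\d_yF(0,0)$. The homogeneous components of a solution satisfy equations $(X_1-A)y_i=b_i$, where $b_i$ depends on $y_1,\dots,y_{i-1}$. If $X$ is nilpotent, $X_1$ acts nilpotently on homogeneous polynomials of degree $i$ and commutes with $A$, so $X_1-A$ is invertible. Otherwise, let $\lambda\neq0$ be an eigenvalue of $X_1$ on linear forms, and take a linear form $b$ outside the image of $X_1-\lambda$.
\end{proof}

For nilpotent $X$, part (1) with $h=0$ shows that the \textit{formal resolvent}
$$\hat R_\nu c=\sum_{n=0}^\infty\nu^nX^n(c),\qquad \nu\in\C,\quad c\in\C\{x\},$$
is a well-defined formal series. If $\nu\neq0$, then $\hat R_\nu c-c(0)$ is the formal solution of
\begin{equation}\label{test}
X(y)=\nu^{-1}\big(y-c(x)+c(0)\big).
\end{equation}
The $X^n(c)$ are the derivatives of $c$ along the local flow of $X$. Thus Cauchy's inequalities give
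\begin{equation}\label{Cauchy}
\|X^n(c)\|_r\leq CK^nn!,\qquad n\in\N,
\end{equation}
for small $r$.

\begin{teor}\label{divisibility}
Let $X$ be nilpotent and $k>0$. Write $P=\prod P_i^{m_i}$ with irreducible, pairwise non-associated $P_i$, and let $Q=\prod P_i^{\lceil km_i\rceil}$, so that $Q=P$ if $k=1$. If $\hat R_\nu c$ is $P$--$1/k$--Gevrey for all $\nu$ and $c$, then $X=QL$ and $L(Q)=hQ$, with $L$ and $h$ holomorphic.
\end{teor}

\begin{proof}
Fix $r$ such that $X$ and $P$ are holomorphic near $\overline{B_r}$, and let $E=\OO_b(B_r)$. We first make the hypothesis uniform. Let $e_{j,\beta}(\nu,c)$ be the coefficient of $x^\beta$ in $T_j(\hat R_\nu c)$. By (\ref{order}) and Lemma \ref{nilpotent} (1), it is a polynomial in $\nu$ of degree at most $2d(|\beta|+jm_0)$, whose coefficients are continuous linear functionals of $c\in E$. Hence the sets
$$\big\{(\nu,c)\in\C\times E:\ |e_{j,\beta}(\nu,c)|\leq q^{1+j+|\beta|}j!^{1/k}\text{ for all }j,\beta\big\},\qquad q\in\N^+,$$
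are closed. They cover $\C\times E$ by Theorem \ref{MSthm}, so one of them has an interior point. By linearity, $|e_{j,\beta}(\nu,c)|\leq Cq^{j+|\beta|}j!^{1/k}\|c\|_r$ for all $c\in E$ and all $\nu$ in some disc. Bernstein's inequality gives such a bound for $|\nu|\leq1$, with a larger $q$. Extracting the coefficient of $\nu^n$ and summing over $\beta$, we find $\rho<r$ such that
\begin{equation}\label{uniform}
\|T_j(X^n(c))\|_\rho\leq CK^jj!^{1/k}\|c\|_r,\qquad j,n\in\N,\quad c\in E.
\end{equation}
The constants do not depend on $n$.

Let $a\in V\cap U_\rho$ be a point at which $\prod P_i$ has non-zero differential. Choose coordinates $(u,v)\in\C\times\C^{d-1}$ centered at $a$ in which $P=u^m$, where $m$ is one of the $m_i$. Denote by $[f]_i(v)$ the coefficient of $u^i$ in $f$. By Lemma \ref{transfer},
$$[X^n(c)]_i=\sum_{j\leq i/m}[T_j(X^n(c))]_{i-jm}.$$
Thus (\ref{uniform}) yields, for $v$ in a fixed neighborhood of $0$,
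\begin{equation}\label{local}
\big|[X^n(c)]_i(v)\big|\leq CK^i\,i!^{1/km}\|c\|_r,\qquad i,n\in\N,\quad c\in E.
\end{equation}

Consider the property $(H_l)$ that $u^{nl}$ divides $X^n(c)$ for all $n\in\N$ and $c\in E$. It is trivial for $l=0$. We claim that if $(H_l)$ holds and $l<km$, then $u^{l+1}$ divides $X$ and $u^{l+2}$ divides $X(u)$. These two conclusions imply $(H_{l+1})$.

To prove the claim, fix $v$ and set
$$\chi_\sigma(c)=\sum_{n=0}^\infty[X^n(c)]_{nl}(v)\frac{\sigma^n}{n!}.$$
Since $l<km$, (\ref{local}) shows that this function is entire in $\sigma$ and that each $\chi_\sigma$ is a bounded linear functional on $E$. By $(H_l)$ and Leibniz's rule, $\chi_\sigma$ is multiplicative. Applying it to the powers of $c$ we get $|\chi_\sigma(c)|\leq\|c\|_r$ for all $\sigma$. Liouville's theorem gives $[X(c)]_l=0$. Taking $c=x_1,\dots,x_d$, we obtain $X=u^{l+1}X'$ with $X'$ holomorphic near $a$.

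Let $\eta(v)$ be the restriction of $X'(u)$ to $u=0$. For $j\geq1$, induction on $n$ gives
$$[X^n(P^j)]_{jm+nl}=\eta^n\prod_{i=0}^{n-1}(jm+il).$$
If $l\geq1$, take $j=1$. The product is at least $n!$, whereas (\ref{local}) bounds the left side by $CK^nn!^{l/km}$. Hence $\eta=0$. If $l=0$, (\ref{local}) says that $(jm\eta)^n$ is bounded in $n$. Then $|\eta|\leq1/(jm)$ for all $j$, and again $\eta=0$. The claim is proved.

By induction, $u^{l_0}$ divides $X$ and $u^{l_0+1}$ divides $X(u)$, where $l_0=\lceil km\rceil$. Near $a$, the function $Q$ is a unit times $u^{l_0}$, so $X/Q$ and $X(Q)/Q^2$ are holomorphic there. They are therefore holomorphic near the origin outside an analytic set of codimension at least two, and they extend across it.
\end{proof}

\begin{coro}\label{divergence}
If $X$ is nilpotent and all the series $\hat R_\nu c$ converge, then $X=0$.
\end{coro}

\begin{proof}
Theorem \ref{divisibility} applies with $k=1$ and $P=x_d^j$, for every $j\in\N^+$.
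\end{proof}

\section{Summability and stability of trajectories}\label{stability}

Throughout this section $X=PL$ and $L(P)=hP$, all these objects being holomorphic near $\overline{B_{r_0}}$. For $c\in\C\{x\}$ we have
\begin{equation}\label{cn}
X^n(c)=c_nP^n,\qquad c_0=c,\quad c_{n+1}=L(c_n)+nhc_n.
\end{equation}
In particular, $X$ is nilpotent. We attach to it the system
\begin{equation}\label{lifted}
\dot\xi=p\,L(\xi),\qquad \dot p=h(\xi)\,p^2,\qquad (\xi,p)\in B_{r_0}\times\C^*.
\end{equation}
Along its solutions, $P(\xi)/p$ is constant and the $n$th derivative of $c(\xi)$ is $p^nc_n(\xi)$.

\begin{defi}
Let $0<r<r_0$. A direction $\theta$ is \textit{$r$--confining} if there are $\delta>0$ and a neighborhood $U$ of the origin such that every solution of (\ref{lifted}) with $\xi(0)\in V\cap U$ and $|\arg p(0)-\theta|<\delta$ satisfies $|\xi(\tau)|\leq r$, for all real $\tau\geq0$ in its interval of existence.
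\end{defi}

\begin{nota}\label{L0}
The $r$--confining directions form an open set. If this set is non-empty for all small $r$, then $L(0)=0$. Indeed, for $\xi(0)=0$ and $|p(0)|=1$ we have $\xi(\tau)=\tau p(0)L(0)+O(\tau^2)$, uniformly in $p(0)$.
\end{nota}

\begin{prop}\label{confining}
Let $0<r<r_0$ and let $I\subseteq\R$ be an open interval. Assume that for each $c\in\OO_b(B_r)$ the series $\hat R_1c$ is $P$--$1$--summable in some direction of $I$. Then $I$ contains an $r$--confining direction.
\end{prop}

\begin{proof}
For rational $\theta\in I$ and $q\in\N^+$, let $E_{\theta,q}$ be the set of $c\in\OO_b(B_r)$ such that $\sum_jT_j(\hat R_1c)(x)\sigma^j/j!$ is the Taylor series of a function which is holomorphic and bounded by $qe^{q|\sigma|}$ on
$$B_{1/q}\times\big(D_{1/q}\cup\{|\arg\sigma-\theta|<1/q\}\big).$$
Each Taylor coefficient depends continuously on $c$, so $E_{\theta,q}$ is closed by Montel's theorem. These sets cover $\OO_b(B_r)$, by Theorem \ref{MSthm} and Borel's criterion. Hence some $E_{\theta,q}$ has an interior point, and so it spans $\OO_b(B_r)$. Fix these $\theta,q$ and a small $\rho<\min\{r,1/q\}$. Then, for \textit{every} $c\in\OO_b(B_r)$, the series $\hat T\hat R_1c\in\OO_b(B_\rho)[[t]]$ is $1$--summable in all directions at distance less than $1/q$ from $\theta$.

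We show that $\theta$ is $r$--confining, with $U=U_\rho$ and $\delta=1/q$. Suppose that a solution with admissible initial values $(a,p_0)$, that is, $a\in V\cap U_\rho$ and $|\arg p_0-\theta|<1/q$, leaves $\overline{B_r}$. By Sard's theorem $|\xi(\tau)|^2$ attains a regular value larger than $r^2$. Let $\sigma_0>0$ be the first time at which this value is attained, and put
$$b=\xi(\sigma_0),\qquad \ell(x)=|b|^2-\sum_j\overline{b_j}x_j,\qquad c=1/\ell\in\OO_b(B_r).$$
The function $\ell(\xi(\tau))$ does not vanish for $0\leq\tau<\sigma_0$, since $|\xi(\tau)|<|b|$ there. It vanishes at $\sigma_0$, where the real part of its derivative is $-\frac12\frac{d}{d\tau}|\xi|^2\neq0$.

Parametrize a line through $a$ not contained in $V$ by a map $\gamma$ with $\gamma(0)=a$ and $P(\gamma(u))=p_0u^m$. Let $\xi(\sigma,u)$ be the first component of the solution of (\ref{lifted}) with initial values $(\gamma(u),p_0)$. It is holomorphic near $[0,\sigma_0]\times\{0\}$, and $\varphi=\ell\circ\xi$ satisfies the hypotheses of Lemma \ref{pole}. With $g=1/\varphi$, formula (\ref{cn}) and Lemma \ref{transfer} give
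$$\sum_nu^{mn}\d_\sigma^ng(0,u)=\sum_n(c_nP^n)(\gamma(u))=(\hat T\hat R_1c)(\gamma(u),p_0u^m).$$
By Lemma \ref{curves} this series is $m$--summable in the direction $0$, contrary to Lemma \ref{pole}.
\end{proof}

We now specialize to fields $Z$ with $Z(P)=P$. Let $\psi_s$ be the flow of $-Z$, so that $P\circ\psi_s=e^{-s}P$. We say that $-Z$ is \textit{stable} if $Z(0)=0$ and for every small $r>0$ there is $\rho>0$ such that $\psi_s(B_\rho)\subset B_r$ for all real $s\geq0$. It is \textit{stable on $V$} if the same holds with $V\cap B_\rho$ in place of $B_\rho$. Proposition \ref{confining} only controls trajectories in $V$, but this turns out to be enough.

\begin{lema}\label{shadow}
If $Z(P)=P$ and $-Z$ is stable on $V$, then $-Z$ is stable.
\end{lema}

\begin{proof}
For some $\rho_0$, the maps $\psi_s$, $s\geq0$, are holomorphic and uniformly bounded on $V\cap B_{\rho_0}$. Restriction from $B_{\rho_0}$ to the reduced analytic set $V\cap B_{\rho_0}$ is a continuous surjection between Fr\'echet spaces of holomorphic functions \cite[Chs. V and VIII]{GR}, and is therefore open. So the maps $\psi_s|_V$ have extensions which are uniformly bounded on $B_{\rho_0/2}$. By Cauchy's inequalities, there are $\rho_1>0$ and $M\geq1$ such that
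\begin{equation}\label{Lipschitz}
|\psi_s(a)-\psi_s(a')|\leq M|a-a'|,\qquad a,a'\in V\cap B_{\rho_1},\quad s\geq0.
\end{equation}
Adjusting the constants, we may assume that (\ref{Lipschitz}) also holds for all $a,a'\in B_{\rho_1}$ when $0\leq s\leq1$. By Weierstrass preparation we may further assume that $C^{-1}\dist(x,V)^{m_0}\leq|P(x)|\leq C|x|^{m_0}$ on $B_{\rho_1}$.

Let $\rho_2=\rho_1/(2M)$, and suppose that $x^{(n)}=\psi_n(x)$ lies in $B_{\rho_2}$ for $n=0,\dots,J$. Let $a_n$ be a point of $V$ nearest to $x^{(n)}$. Since $0\in V$, we have $|a_n|\leq2|x^{(n)}|$, so $a_n$ and $\psi_1(a_n)$ belong to $V\cap B_{\rho_1}$. The equality $P(x^{(n)})=e^{-n}P(x)$ gives
$$|x^{(n)}-a_n|\leq C_1e^{-n/m_0}|x|,\qquad\text{and so}\qquad |a_{n+1}-\psi_1(a_n)|\leq2MC_1e^{-n/m_0}|x|$$
for $n<J$. Applying (\ref{Lipschitz}) to each term of
$$a_J=\psi_J(a_0)+\sum_{n=0}^{J-1}\Big(\psi_{J-n-1}(a_{n+1})-\psi_{J-n-1}(\psi_1(a_n))\Big),$$
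we obtain $|x^{(J)}|\leq C_2|x|$, with $C_2\geq1$ independent of $J$ and $x$. If $MC_2|x|<\rho_2$, it follows that $x^{(J+1)}\in B_{\rho_2}$. By induction, $|\psi_s(x)|\leq MC_2|x|$ for all $s\geq0$.
\end{proof}

\begin{teor}\label{dichotomy}
Let $X=PZ$ with $Z(P)=P$. If for each $c\in\C\{x\}$ the series $\hat R_1c$ is $P$--$1$--summable in at least one direction, then $-Z$ is stable.
\end{teor}

\begin{proof}
By Proposition \ref{confining} there is an $r$--confining direction for every small $r$. Hence $Z(0)=0$ by Remark \ref{L0}. Consequently there is $M$ such that $\psi_{i\beta}(x)$ is defined and $|\psi_{i\beta}(x)|\leq M|x|$, for all small $x$ and all real $\beta$ with $|\beta|\leq\pi$.

Fix a small $r$ and choose $p_0\notin\R$ with argument sufficiently close to an $r$--confining direction. Since $h=1$, the solution of (\ref{lifted}) starting at $(a,p_0)$ has $p(\tau)=p_0/(1-p_0\tau)$. Thus, for all $a\in V$ near the origin, it exists for all $\tau\geq0$ and $|\xi(\tau)|\leq r$. Write $\log(1-p_0\tau)=s(\tau)+i\beta(\tau)$, where $|\beta|<\pi$. Then $\dot\xi=-(\dot s+i\dot\beta)Z(\xi)$, and $\zeta=\psi_{-i\beta}(\xi)$ satisfies $\dot\zeta=-\dot s\,Z(\zeta)$ and $|\zeta|\leq Mr$. Therefore $\zeta(\tau)=\psi_{s(\tau)}(a)$. As $s(0)=0$ and $s(\tau)\to+\infty$, we get $|\psi_s(a)|\leq Mr$ for all $s\geq0$. So $-Z$ is stable on $V$, and Lemma \ref{shadow} applies.
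\end{proof}

\section{Summability in a germ for singular first order PDEs}\label{PDE}

We can now state and prove the main result.

\begin{teor}\label{Main}
Let $P\in\C\{x\}\setminus\{0\}$ with $P(0)=0$, and let $X\neq0$ be a germ of holomorphic vector field with $X(0)=0$. The following assertions are equivalent:
\begin{enumerate}
\item For every $N\geq1$ and every admissible $F$, equation (\ref{main}) has a $P$--$1$--summable formal solution.
\item The same is true for the scalar equations $X(y)=a(x)y+b(x)$, where $a,b\in\C\{x\}$, $a(0)\neq0$ and $b(0)=0$.
\item $X=hPZ$, where $h\in\C\{x\}$, $h(0)\neq0$, and $Z$ is a holomorphic vector field such that $Z(P)=P$ and $-Z$ is stable.
\end{enumerate}
In this case the formal solution is unique, and it is $P$--$1$--summable in every direction which is not the argument of a root of
$$\det\big(h(0)\,\tau I_N-\d_yF(0,0)\big)=0.$$
\end{teor}

\begin{proof}
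Clearly (1) implies (2). The rest of the proof has four steps. In the first three we assume (3), and we solve the equation on each characteristic, assemble the solutions on sectors, and estimate their differences. The last step shows that (2) implies (3).

\textbf{1. Solutions on the characteristics.} Under (3) the linear part of $X$ is zero, so the formal solution exists and is unique by Lemma \ref{nilpotent}. Replacing $F$ by $F/h$, we assume $h=1$. Write $F=Ay+F_1(x,y)$ with $A=\d_yF(0,0)$. Since $Z(P)=P$, any solution $Y(x,t)$ of
\begin{equation}\label{lift}
t^2\d_tY+tZ(Y)=F(x,Y)
\end{equation}
gives the solution $Y(x,P(x))$ of (\ref{main}).

Let $\theta_1$ be a direction which is not the argument of an eigenvalue of $A$. Choose $\theta_2,\theta_3$ with the same property, in such a way that the open half-planes bisected by $\theta_1,\theta_2,\theta_3$ cover $\C^*$. Below, $\theta$ is any of these three directions, and all constants are chosen to serve for the three.

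For each eigenvalue $\lambda$ of $A$ we have $\lambda e^{-i\theta}\notin\R_{\geq0}$. Hence there are $0<\delta<\pi/8$ and numbers $\omega_\lambda$ of modulus one such that
$$|\arg\omega_\lambda+\theta|<\pi/2-2\delta,\qquad \re(\lambda\omega_\lambda)<0.$$
For $R>0$ put
$$\Sigma=\{z\neq0:|\arg z+\theta|<\pi/2+2\delta\},\qquad \Omega_R=Re^{-i\theta}+\Sigma.$$
Then $\Omega_R\subset\Sigma$, the sets $\Omega_R$ decrease as $R$ grows, and $|z|\geq R\cos2\delta$ on $\Omega_R$. The complement of $\Sigma$ is a convex cone containing $-\omega_\lambda$, so $\Omega_R+\omega_\lambda\R_{\geq0}\subset\Omega_R$. Denoting by $\pi_\lambda$ the spectral projections of $A$, we define
$$\mathcal Kg(z)=\sum_\lambda\int_0^{\omega_\lambda\infty}e^{Aw}\pi_\lambda\,g(z+w)\,dw,\qquad g\in\OO_b(\Omega_R)^N.$$
This operator is bounded, uniformly in $R$, and it commutes with restriction to a smaller $\Omega_{R'}$. Integration by parts gives $-(\mathcal Kg)'=A\mathcal Kg+g$. Fix $M$ larger than $\|A^{-1}\|$ and than the norms of these operators. As $F_1$ and $\d_yF_1$ vanish at $(0,0)$, we can choose $\eta>0$ and then $r>0$ such that
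\begin{equation}\label{small}
\|\d_yF_1(x,y)\|\leq\frac1{2M},\qquad |F_1(x,0)|\leq\frac{\eta}{2M},\qquad |x|\leq r,\quad|y|\leq\eta.
\end{equation}

Let $S=\{t\neq0:|\arg t-\theta|<\pi/2+\delta\}$ and $\kappa=\frac13\sin\delta$. We say that $R$ is \textit{adapted} to $t\in S$ if $\kappa/2<R|t|<2\kappa$. The distance from $1/t$ to the complement of $\Sigma$ is at least $3\kappa/|t|$. Hence, for adapted $R$,
$$\Delta_t:=\{z:|z-1/t|<\kappa/|t|\}\subset\Omega_R.$$
Moreover, the branch of $\log(tz)$ which vanishes at $z=1/t$ maps $\Omega_R$ into the half-strip $H=\{\re s>-b,\ |\im s|<b\}$, for a constant $b$ which depends only on $\delta$.

This is the point where stability is used. Since $Z(0)=0$, there is $r'$ such that $\psi_s$ maps $B_{r'}$ into $B_r$ for all complex $s$ with $|s|<2b$. By stability, there is $\rho$ such that $\psi_{s_0}(B_\rho)\subset B_{r'}$ for all $s_0\geq0$. The maps $\psi_{s-s_0}\circ\psi_{s_0}$ agree on overlaps, and so the flow extends holomorphically to a map $H\times B_\rho\to B_r$. For $x\in B_\rho$, $t\in S$ and adapted $R$ we can thus define
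$$\xi_{x,t}(z)=\psi_{\log(tz)}(x)\in B_r,\qquad z\in\Omega_R.$$
By (\ref{small}), $W\mapsto\mathcal K(F_1(\xi_{x,t},W))$ maps the closed ball of radius $\eta$ of $\OO_b(\Omega_R)^N$ to itself and has Lipschitz constant at most $1/2$. Its fixed point $W_{x,t}$ satisfies
\begin{equation}\label{ODE}
-W_{x,t}'(z)=F\big(\xi_{x,t}(z),W_{x,t}(z)\big),\qquad |W_{x,t}(z)|\leq\eta.
\end{equation}

\textbf{2. Sectorial solutions.} Put
$$Y(x,t)=W_{x,t}(1/t),\qquad (x,t)\in B_\rho\times S.$$
By uniqueness, the fixed points for two adapted values of $R$ agree on the smaller domain, so $Y$ does not depend on $R$. Near a given $t$ we may keep $R$ fixed. The Picard iterates starting from $0$ are then holomorphic in $(x,t,z)$ and converge uniformly. Hence $Y$ is holomorphic and $|Y|\leq\eta$. Also $Y(0,t)=0$, because $\xi_{0,t}=0$.

For small $s$, the pairs $(x,t)$ and $(\psi_s(x),e^{-s}t)$ define the same curve $\xi$, and hence the same fixed point. That is,
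$$Y(\psi_s(x),e^{-s}t)=W_{x,t}(e^s/t).$$
Differentiating at $s=0$ and using (\ref{ODE}), we find $-Z(Y)-t\d_tY=-F(x,Y)/t$. So $Y$ solves (\ref{lift}).

\textbf{3. Exponentially small differences.} We now have solutions $Y_j$ on $B_\rho\times S_j$, for $j=1,2,3$. Let $x\in B_\rho$ and $t\in S_i\cap S_j$. On the disc $\Delta_t$ the two corresponding functions $W_{x,t}$ solve the same equation (\ref{ODE}). By (\ref{small}), their difference $D$ satisfies $-D'=(A+B(z))D$ with $\|B(z)\|\leq1/(2M)$. Therefore $|D|\leq2M|D'|$ on $\Delta_t$.

Let $m(\varrho)$ be the supremum of $|D|$ on $|z-1/t|<\varrho$. Cauchy's inequality on discs of radius $2eM$ gives
$$m(\varrho)\leq e^{-1}m(\varrho+2eM),\qquad\text{if }\varrho+2eM\leq\kappa/|t|.$$
Iterating this, and using $|D|\leq2\eta$, we obtain
$$|Y_i(x,t)-Y_j(x,t)|\leq2\eta\exp\Big(1-\frac{\kappa}{2eM|t|}\Big).$$

We apply the Ramis--Sibuya theorem in the space $\OO_b(B_\rho)^N$. It provides a series $\hat Y\in\OO_b(B_\rho)^N[[t]]$ with $Y_1\sim_1\hat Y$ on $S_1$. Since $S_1$ has opening larger than $\pi$, $\hat Y$ is $1$--summable in the direction $\theta_1$. Asymptotic expansions are compatible with differentiation and with substitution in $F$, so $\hat Y$ solves (\ref{lift}) formally, and $\hat Y(0,t)=0$. Hence $\hat Y(x,P(x))$ is the formal solution of (\ref{main}), and it is $P$--$1$--summable in the direction $\theta_1$. This proves (1) and the last assertion of the theorem.

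\textbf{4. The converse.} Assume (2). By Lemma \ref{nilpotent}, $X$ is nilpotent, and by (\ref{test}) every $\hat R_\nu c$ is $P$--$1$--summable. Theorem \ref{divisibility} gives $X=PL$ and $L(P)=hP$. By Proposition \ref{confining}, the $r$--confining directions form an open dense set for every small $r$. In particular $L(0)=0$. By Baire's theorem, the set $\Theta$ of directions which are $r$--confining for all small $r$ is dense.

Suppose that $h(0)=0$. We first show that $L$ is nilpotent. If its linear part had an eigenvalue $\mu\neq0$, we could choose $\theta\in\Theta$ with $\re(\mu e^{i\theta})>0$. The point $(0,e^{i\theta})$ is an equilibrium of (\ref{lifted}), and $\mu e^{i\theta}$ is an eigenvalue of the linearization there. By the unstable manifold theorem, there is a non-constant solution $(\xi(\tau),p(\tau))$, $\tau\leq0$, which tends to this equilibrium as $\tau\to-\infty$. The constant $P(\xi)/p$ must be zero, so $\xi$ lies in $V$. Moreover $\xi(\tau_1)\neq0$ for some $\tau_1$, since $\xi\equiv0$ would make $p$ constant. Starting this solution at a sufficiently negative time, we see that $\theta$ is not $r$--confining for $r<|\xi(\tau_1)|$. This is a contradiction.

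Thus $L$ is nilpotent, and (\ref{cn}) and Lemma \ref{nilpotent} (1) give
$$o(X^n(c))\geq\Big(m_0+\frac1{2d}\Big)n.$$
By (\ref{Cauchy}) and Proposition \ref{Tauber}, all the series $\hat R_\nu c$ converge. Corollary \ref{divergence} then gives $X=0$, contrary to our assumption.

Therefore $h(0)\neq0$, and $Z=L/h$ satisfies $X=hPZ$ and $Z(P)=P$. The equation $PZ(y)=y-c+c(0)$ becomes one of those in (2) after multiplication by $h$. So Theorem \ref{dichotomy} applies to $PZ$, and $-Z$ is stable.
\end{proof}

\begin{nota}
The objects in (3) are explicit: $h=X(P)/P^2$ and $Z=PX/X(P)$. None of the exceptional directions can be omitted from the statement. Indeed, given an invertible matrix $A$, let $Av=h(0)\tau v$ with $v\neq0$. For $F=h\cdot(Ay/h(0)-\tau Pv)$, the formal solution is Euler's series $\sum_nn!\,\tau^{-n}P^{n+1}v$, for which $\arg\tau$ is singular.
\end{nota}

We return to the equations of \cite{C}. Theorem 6.1 of that paper is the case of the next statement in which all the quotients $\mu_j/\langle\mu,\alpha\rangle$ are real and positive.

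\begin{coro}\label{weights}
Consider equation (\ref{monomial}) with $\mu\in\C^n\setminus\{0\}$, where $\alpha$ and $\alpha'$ have positive integer entries.
\begin{enumerate}
\item If (\ref{halfplane}) holds, the formal solution is $x^\alpha\varepsilon^{\alpha'}$--$1$--summable for every admissible $G$. Its singular directions are among the arguments of the eigenvalues of $\d_yG(0,0,0)/\langle\mu,\alpha\rangle$.
\item If (\ref{halfplane}) fails, there is an admissible scalar $G=\lambda y+b(x,\varepsilon)$ for which the formal solution is not $x^\alpha\varepsilon^{\alpha'}$--$1$--summable in any direction.
\end{enumerate}
\end{coro}

\begin{proof}
Here $P=x^\alpha\varepsilon^{\alpha'}$, $L=\sum\mu_jx_j\d_{x_j}$ and $h=\langle\mu,\alpha\rangle$. If $h\neq0$, the flow of $-L/h$ multiplies $x_j$ by $e^{-s\mu_j/h}$ and fixes $\varepsilon$. It is stable exactly when (\ref{halfplane}) holds, so Theorems \ref{Main} and \ref{dichotomy} apply.

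If $h=0$, then $n\geq2$ and every $x_j$--axis lies in $V$. System (\ref{lifted}) keeps $p$ constant and multiplies $x_j$ by $e^{\mu_jp\tau}$. We have $\sum\alpha_j\re(\mu_jp)=0$, and the terms of this sum vanish simultaneously for at most two values of $\arg p$. For all other values, some $\re(\mu_jp)$ is positive. Hence no direction is $r$--confining, and Proposition \ref{confining} with $I=\R$ provides the required equation.
\end{proof}

Other levels of summability give no further vector fields.

\begin{coro}\label{levels}
Let $X$ and $P$ be as in Theorem \ref{Main}, and let $k>0$. Equation (\ref{main}) has a $P$--$k$--summable formal solution for every admissible $F$ if and only if $k=p/q$ with $p,q\in\N^+$, there is a germ $Q$ with $Q^q=P^p$, and the pair $(X,Q)$ satisfies condition (3) of Theorem \ref{Main}.
\end{coro}

\begin{proof}
If $Q^q=P^p$, then $P$--$p/q$--summability and $Q$--$1$--summability coincide \cite[Secs. 4 and 5]{CMS}. By Theorem \ref{Main}, we only need to show that such a $Q$ exists when all the solutions are $P$--$k$--summable. In that case $X$ is nilpotent, and the germ $Q$ of Theorem \ref{divisibility} satisfies $o(X^n(c))\geq n\,o(Q)$, by (\ref{cn}). If some $km_i$ were not an integer, we would have $o(Q)>km_0$. Proposition \ref{Tauber} and Corollary \ref{divergence} would then give $X=0$. So all $km_i$ are integers, $k=p/q$ is rational, and $Q^q=P^p$.
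\end{proof}

The higher order equations treated at the end of \cite{C} are covered in the following form.

\begin{coro}
Let $(X,P)$ satisfy condition (3) of Theorem \ref{Main}. Let $F(x,y_0,\dots,y_{l-1})$ be holomorphic and vanish at the origin, with $\d_{y_0}F$ invertible there. Then
$$X^l(y)=F\big(x,y,X(y),\dots,X^{l-1}(y)\big)$$
has a unique formal solution, and it is $P$--$1$--summable.
\end{coro}

\begin{proof}
The vector $(y,X(y),\dots,X^{l-1}(y))$ solves a system of the form (\ref{main}). Its linear part is a block companion matrix, which is invertible because $\d_{y_0}F(0)$ is.
\end{proof}

We close with two examples outside the setting of (\ref{monomial}).

\begin{eje}
If $P$ is quasi-homogeneous of degree one for weights $w_j\geq0$, then $X=P\sum w_jx_j\d_{x_j}$ satisfies (3). For instance, the formal solution of
$$(x_1^2-x_2^3)\left(3x_1\frac{\d y}{\d x_1}+2x_2\frac{\d y}{\d x_2}\right)=F(x,y)$$
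is $(x_1^2-x_2^3)$--$1$--summable for every admissible $F$. Conversely, (3) implies that $P$ belongs to the ideal generated by its partial derivatives. When $P$ has an isolated critical point, this makes $P$ quasi-homogeneous with positive weights in suitable coordinates, by a theorem of K. Saito \cite{Saito}. So, among germs with an isolated critical point, these are exactly the ones for which some $X\neq0$ has the properties of Theorem \ref{Main}.
\end{eje}

\begin{eje}
Let $\omega>0$ be irrational, and let $W$ be a holomorphic vector field in the variables $(x_2,x_3)$ which vanishes at the origin and has linear part $\Lambda=\mathrm{diag}(i,-i\omega)$. Take $P=x_1$ and consider
$$x_1^2\frac{\d y}{\d x_1}+x_1W(y)=F(x,y).$$
By Theorem \ref{Main}, the formal solution is $x_1$--$1$--summable for every admissible $F$ if and only if $-W$ is stable. This is equivalent to $W$ being holomorphically linearizable. One implication is clear, and the other is the classical averaging argument. Namely, if the flow $\psi_s$ of $-W$ is stable, the maps $T^{-1}\int_0^Te^{s\Lambda}\psi_s\,ds$ are uniformly bounded near the origin. Any limit $\Psi$ of them as $T\to\infty$ is tangent to the identity and satisfies $\Psi\circ\psi_s=e^{-s\Lambda}\Psi$.

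Let $q_n$ be the denominators of the convergents of $\omega$. Every $W$ with linear part $\Lambda$ is linearizable if $\sum q_n^{-1}\log q_{n+1}<\infty$ \cite{Bruno}, and otherwise some $W$ is not \cite{PMY,Yoccoz}. Hence summability holds for all $W$ and all admissible $F$ precisely when $\omega$ is a Bruno number. In contrast, the solutions are $x_1$--$1$--Gevrey for every $\omega$, by \cite{CH}.
\end{eje}

\end{document}
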